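\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}\def\M{\mathbb{M}}\def\T{\mathbb{T}}\def\LL{\mathbb{L}}
\def\f{\mathcal{F}}\def\e{\mathcal{E}}\def\K{\mathcal{K}}
\def\G{\mathsf{G}}\def\m{\mathfrak{m}}\def\dd{\mathrm{d}}
\def\ve{\varepsilon}\def\ov{\overline}\def\tr{\mathrm{tr}}
\def\la{\langle}\def\ra{\rangle}\def\one{\mathbf{1}}
\def\rem{\noindent{\bf Remark. }}

\title{A Ray--Knight theorem for super-Brownian motion\\ in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the total local time of super-Brownian motion in dimension two or three. Given $L$ in a spherical shell where it is positive, we prove that the two sides of the shell are independent up to an explicit factor, which involves the loops of the diffusion with conductivity $L^2$. Unlike in dimension one, $L$ is not a Markov field. In the plane, the conditional law of $L$ outside a disk even determines $L$ inside the disk.
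\end{abstract}

\section{Introduction}

This paper describes the spatial dependence of the local times of super-Brownian motion in dimensions two and three. In dimension one, Le Gall \cite{Mar} proved that the local time and its derivative form a Markov process in the space variable, and Le Gall and Perkins \cite{LP} found the stochastic differential equation that this process solves. These are the analogs of the Ray--Knight theorems. Local times exist in two further dimensions, and the natural guess is that they form a Markov random field there: the values near a sphere should make its inside and its outside independent. We show that this guess is wrong, and we prove the exact statement that replaces it.

We now state our results. Fix $d\in\{2,3\}$ and a nonzero continuous function $\mu\geq0$ with compact support in $\R^d$. Let $\mathbf X$ be a super-Brownian motion with branching mechanism $2u^2$ and initial value $\mu(x)\dd x$. The measure $\int_0^\infty\mathbf X_t\,\dd t$ has a continuous density $L$ with compact support \cite{Sug}. We write $\f_B=\sigma(L|_B)$ for $B\subset\R^d$. For $0<r_1<r_2$, set
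$$I=\{|x|\leq r_1\},\qquad A=\{r_1<|x|<r_2\},\qquad O=\{|x|\geq r_2\}.$$
The event $\Omega_A=\{L>0\hbox{ on }\ov A\}$ has positive probability (Lemma \ref{support}).

With a continuous function $\ell\geq0$ we associate the quadratic form
$$\e_\mu(f)=\frac12\int\ell^2\,|\nabla f|^2\,\dd x+\int\mu\,\ell\,f^2\,\dd x,\qquad f\in C_c^\infty(\{\ell>0\}).$$
Its closure in $\LL^2(\ell^2\dd x)$ defines a symmetric diffusion on $\{\ell>0\}$, with formal generator $\frac12\Delta+\nabla\log\ell\cdot\nabla$, killed at rate $\mu/\ell$. Let $\m_\mu$ be the measure on oriented loops of this diffusion, and
$$\Theta_\mu(\ell)=\m_\mu(\hbox{loops that hit both }I\hbox{ and }O).$$
Suppose that $\ell>0$ on $\ov A$. Then $\Theta_\mu(\ell)$ is finite if the component of $\{\ell>0\}$ containing $A$ meets $\{\mu>0\}$. Otherwise we set $\Theta_\mu(\ell)=\infty$.

\begin{theorem}\label{main}
There are $\sigma$-finite kernels $\pi_I$ and $\pi_O$, depending on $L|_A$, such that, a.s. on $\Omega_A$,
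$$\P\big(L|_I\in\dd\ell_I,\,L|_O\in\dd\ell_O\,\big|\,\f_A\big)=\exp\big(-\Theta_\mu(\ell)\big)\,\pi_I(\dd\ell_I)\,\pi_O(\dd\ell_O),$$
where $\ell$ is the function equal to $\ell_I$ on $I$, to $L$ on $A$, and to $\ell_O$ on $O$.
\end{theorem}

The shell may be arbitrarily thin. Thus the loop term is the whole interaction between the two sides of a sphere on which $L$ is positive.

Our second theorem says exactly how much of one side must be remembered in order to predict the other. Let $J$ be one of the sets $I,O$, and let $\Pi$ be the conditional law of $L|_J$ given $\f_{J^c}$. The Dirichlet-to-Neumann operator of $J^c$ is the operator on the sphere $\partial J$ with quadratic form
$$\Lambda_{J^c}(\varphi)=\inf\Big\{\frac12\int_{J^c}L^2\,|\nabla f|^2\,\dd x:\ f=\varphi\hbox{ on }\partial J\Big\}.$$

\begin{theorem}\label{memory}
Assume that $\mu$ is supported in the interior of $J$.

\noindent{\rm(i)} Outside a null set, two realizations in $\Omega_A$ that agree on $A$ give the same $\Pi$ if and only if they give the same $\Lambda_{J^c}$.

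\noindent{\rm(ii)} $L|_I$ and $L|_O$ are not conditionally independent given $\f_A$, even on $\Omega_A$. In particular, $L$ is not a Markov random field.

\noindent{\rm(iii)} Let $d=2$ and $J=O$. On the event where $L>0$ on the disk $\{|x|\leq r_2\}$, the pair $(L|_A,\Pi)$ a.s. determines $L$ on the whole disk.
\end{theorem}

\rem Part (i) explains why dimension one is special. The operator $\Lambda_{J^c}$ vanishes on constants, so it is zero when $\partial J$ is a single point. Part (iii) says that in the plane nothing at all can be forgotten. We point out two limits of our results: we do not treat singular initial measures such as the Dirac mass of \cite{LP}, and we say nothing about the conditional law when $L$ vanishes somewhere in the shell.

\smallskip
The proof of Theorem \ref{main} has two parts. On a finite graph, the total occupation field has an explicit density, which is a product of local Gaussian terms and a determinant. A discrete version of the theorem can be read from this density. However, conditional independence does not pass to weak limits, since microscopic details in the shell might carry information that disappears in the limit. We use the lattice instead to obtain a Cameron--Martin formula for a change of the initial measure (Theorem \ref{CM}). The main difficulty is to show that a renormalized version of $\Delta L/L$ is a local function of $L$, although for $d=3$ we can only use H\"older exponents below $1/2$. In the second part, we compare the law of $L$ with a mixture of super-Brownian motions that have a very large killing rate in the shell, compensated by a random source. For these processes the two sides are nearly independent, and the Cameron--Martin formula transfers this property to $L$, at the price of the loop term.

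Let us discuss earlier work. Besides \cite{Mar,LP}, Markov properties of one-dimensional profiles are studied by Chapuy and Marckert \cite{CM}, starting from the product formulas of \cite{BMC}, and by Metz-Donnadieu \cite{MD}. We know of no earlier result on the question in dimension two or three. The lattice density is a case of the Kemperman formula of Chaumont and Marolleau \cite{ChM}. It was found before in the physics of avalanches by Thiery, Le Doussal and Wiese \cite{TLW}, and it resembles the formulas for the random Schr\"odinger operator of \cite{STZ}. Our Cameron--Martin formula has the form of Ramer's theorem \cite{Ram}, and the idea that such determinants obstruct the Markov property goes back to \cite{NP,DN}, for equations with additive noise. Our mixture is a variant of the backbone decompositions of \cite{EO,SV}. The link between loops and determinants is taken from \cite{LJ,Dub}. Theorem \ref{memory}(iii) uses the solution of Calder\'on's problem by Astala and P\"aiv\"arinta \cite{AP}.

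Section \ref{sec:preli} collects preliminaries, and Section \ref{sec:lattice} introduces the lattice approximation. The Cameron--Martin formula is proved in Section \ref{sec:CM}, and the mixture is constructed in Section \ref{sec:mix}. Section \ref{sec:proofs} contains the proofs of Theorems \ref{main} and \ref{memory}.

\section{Preliminaries}\label{sec:preli}

\subsection{Super-Brownian motion with killing}

We refer to \cite{Zurich,Per} for the facts recalled here. For a bounded continuous $V\geq0$, let $\P^V_\mu$ be the law of super-Brownian motion with killing rate $V$, so that
$$\E^V_\mu\big[e^{-\la f,L\ra}\big]=e^{-\la\mu,u\ra},\qquad -\tfrac12\Delta u+Vu+2u^2=f.$$
We set $G^V=(V-\frac12\Delta)^{-1}$. The process is built from a Poisson forest $\mathbf F$, with intensity $\int\mu(\dd x)\N^V_x$, of real trees whose points have spatial positions. Let $h\geq0$ be constant, or Lipschitz with compact support and such that $\Delta h$ is a finite measure. Dawson's Girsanov theorem gives, on the $\sigma$-field of the whole forest,
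\begin{equation}\label{Gir}
\frac{\dd\P^{V+4h}_\mu}{\dd\P^V_\mu}=\exp\Big(\la\mu,h\ra-\la Vh+2h^2-\tfrac12\Delta h,L\ra\Big).
\end{equation}
In particular, $\dd\P^1_\mu/\dd\P^0_\mu$ is proportional to $\exp(-\frac18\int L)$, which factorizes over $I$, $A$ and $O$. It is therefore enough to prove our theorems under $\P^1_\mu$. {\bf From now on we write $\P_\mu=\P_\mu^1$, $\N_x=\N^1_x$ and $G=G^1$.}

\begin{lemma}\label{surgery}
{\rm(i)} Let $\ell$ denote the local time of a tree under $\N_x$. The image of $\P_\mu(\dd L)\,L(x)\dd x\,\N_x(\dd\ell)$ under $(L,x,\ell)\mapsto L+\ell$ is absolutely continuous with respect to $\P_\mu$.

\noindent{\rm(ii)} Let $S$ be a compact subset of an open set $D$ on which $\mu>0$. Let $E$ be the event that no ancestral line visits $S$ after visiting $D^c$. Then $\P_\mu(E\mid L)>0$ a.s.
\end{lemma}

\proof Write $\mathbf T_p$ for the subtree above a point $p$, and $\dd p$ for length measure on $\mathbf F$. Given the forest below height $t$, the subtrees above that height are Poisson with intensity $\int\mathbf X_t(\dd x)\N_x$. Applying Mecke's formula and integrating in $t$, we get, for $\Psi\geq0$,
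\begin{equation}\label{cut}
\E_\mu\int\dd p\,\Psi(\mathbf F\setminus\mathbf T_p,\mathbf T_p)=\E_\mu\int\dd x\,L(x)\int\N_x(\dd\mathbf T)\,\Psi(\mathbf F,\mathbf T).
\end{equation}
This gives (i).

For (ii), consider the operation of cutting at a point $p$ with position in $D$, and regarding $\mathbf T_p$ as a new tree of the forest. It does not change $L$. By \eqref{cut} and Mecke's formula for $\mathbf F$, the result lies outside any given null set, a.s. and for almost every $p$. By induction the same holds for $k$ cuts.

By uniform continuity, there is a random $\eta>0$ such that every ancestral segment from $D^c$ to $S$ has a piece of length $\eta$ which lies in $D$ and whose points have a descendant at distance $\eta$. The points with such a descendant form a finite union of segments. Hence, for some $k$, a set of $k$-tuples of cuts of positive measure produces a forest in $E$. It follows that $\P_\mu(N\cap E)=0$ implies $\P_\mu(N)=0$ for $N\in\sigma(L)$. \endproof

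\subsection{The zero set}

Call a continuous function $L\geq0$ with compact support {\it regular} if there are Lipschitz functions $\vartheta_j$ with values in $[0,1]$ and compact support in $\{L>0\}$, equal to $1$ on any given compact subset of $\{L>0\}$ for large $j$, such that $\int L^2|\nabla\vartheta_j|^2\to0$. For such a function, no boundary condition has to be specified on the zero set.

\begin{lemma}\label{regular}
The local time is a.s. regular.
\end{lemma}

\proof Let $\mathsf d(x)$ be the distance from $x$ to $\{L=0\}$. We claim that, uniformly in $x$ and $\ve\leq1/2$,
\begin{equation}\label{zero}
\E_\mu[L(x)^2;\,\mathsf d(x)\leq\ve]\leq C\ve^2\log(1/\ve).
\end{equation}
We use $\E_\mu[L(x)]=G\mu(x)$, $\mathrm{Var}(L(x))=4\,\mu*G*G^2(x)$, $G(y)\leq C/|y|$ and $G*G^2(y)\leq C\log(2+1/|y|)$.

Points are not polar and $L$ is continuous away from the root. By scaling, there are thus $R>1$ and $c>0$ such that $\N_y(L>0\hbox{ on }\ov B(x,\ve))\geq c\ve^{-2}$ when $|y-x|=R\ve$. The trees rooted in $B(x,2R\ve)$ contribute to $L(x)$ a variable with second moment at most $C\ve^2\log(1/\ve)$. For the other trees, condition on their exit measure from $\ov B(x,R\ve)^c$, and let $a\ve^2$ be its mass. By the special Markov property, their local time in this ball comes from a Poisson forest started from the exit measure. On $\{\mathsf d(x)\leq\ve\}$, no tree of this forest has positive local time on all of $\ov B(x,\ve)$. The latter event has probability at most $e^{-ca}$, and it is independent of the remaining trees. The contribution to \eqref{zero} is therefore at most a constant times $\sup_a e^{-ca}(a^2\ve^2+a\ve^2\log(1/\ve))$, and the claim follows.

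Now take $\vartheta=\sum_{i=j}^{j'}c_i\,\big((2^{i+1}\mathsf d-1)^+\wedge1\big)$, with $c_i$ proportional to $1/i$ and $\sum c_i=1$. The gradients of the summands have disjoint supports. By \eqref{zero}, the mean of $\int L^2|\nabla\vartheta|^2$ over a fixed ball is at most $C\sum ic_i^2=C/\sum_{i=j}^{j'}i^{-1}$. This is as small as we wish for large $j'$, and a subsequence gives the result. \endproof

\subsection{Green functions and loops}\label{sec:loops}

Until the end of Section \ref{sec:CM}, $A$ may be a shell or a ball. Let $\Omega_{A,\mu}$ be the part of $\Omega_A$ where the component of $\{L>0\}$ containing $A$ meets $\{\mu>0\}$. On this event, the diffusion associated with $\ell=L$ is transient in that component, by Poincar\'e's inequality. If $g$ is the Green function of $\e_\mu$, we set
$$\G(x,y)=\G_\mu(x,y)=L(x)\,g(x,y)\,L(y).$$
We define $\G^A$ similarly for the diffusion killed outside $A$. It depends only on $L|_A$. By local elliptic theory \cite{GT,LSW}, on compact subsets of $A\times A$ the function $\G-\G^A$ is continuous, and
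\begin{equation}\label{Gbound}
\G(x,y)^2\leq C\,|x-y|^{1-d}.
\end{equation}

For a loop $\omega$, write $\la\omega,\psi\ra=\int\psi(\omega_t)\,\dd t$. We use the following standard properties of loop measures \cite{LJ,FR}. The restriction of $\m_\mu$ to loops contained in an open set $B$ depends only on $L|_B$ and $\mu|_B$, and $\m_{\mu+\nu}=e^{-\la\omega,\nu/L\ra}\m_\mu$. For $\psi,\psi'\geq0$ in $C_c(A)$,
\begin{gather}
\int\la\omega,\psi\ra\la\omega,\psi'\ra\,\dd\m_\mu=\la\psi,\G^2\psi'\ra,\qquad
\int_{\omega\not\subset A}\la\omega,\psi\ra\,\dd\m_\mu=\int\psi(x)(\G-\G^A)(x,x)\,\dd x,\label{loop1}\\
\int\big(1-e^{-\la\omega,\psi\ra}-\la\omega,\psi\ra\big)\,\dd\m_\mu=\log{\det}_2(1+\G\psi).\label{loop2}
\end{gather}
Here $\G^2$ is the pointwise square of the kernel, and ${\det}_2(1+T)=\det((1+T)e^{-T})$ is the Carleman--Fredholm determinant.

Finally, let $F_1,F_2$ be disjoint closed sets bounded by concentric spheres in $\ov A$. Let $\mathsf H(x,\dd y)$ be the law of the first return to $F_1$ after a visit to $F_2$, for the diffusion started at $x\in\partial F_1$. Counting loops by their number of crossings gives
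\begin{equation}\label{loop3}
\m_\mu(\hbox{loops that hit }F_1\hbox{ and }F_2)=\sum_{k\geq1}\frac{\tr\,\mathsf H^k}{k}=-\log\det(1-\mathsf H),
\end{equation}
see \cite[Proposition 2.2]{Dub} and \cite[Chapter 10]{LJ}. By Harnack's inequality and transience, $\tr\,\mathsf H^k\leq C\theta^k$ with $\theta<1$, so this mass is finite.

If $\mu$ is not identically zero on $A$, then $\e_\mu$ controls the $H^1(A)$ norm uniformly on $\{1/\kappa\leq L\leq\kappa\hbox{ on }\ov A\}$. On this set, the bound \eqref{Gbound} is then uniform, and so is the bound on \eqref{loop3} for $F_1\subset A$ and $F_2=A^c$.

\section{The lattice approximation}\label{sec:lattice}

Let $\T_n=(n^{-1}\mathbb Z/n\mathbb Z)^d$, with the nearest-neighbor Laplacian $\Delta_n$. Inner products, norms and kernels on $\T_n$ refer to the measure that gives mass $n^{-d}$ to each point. Functions on $\T_n$ are extended to $\R^d$ by multilinear interpolation. Fix a smooth radial probability density $q$ supported in the unit ball, and set $q_\ve=\ve^{-d}q(\cdot/\ve)$ and $K_\ve f=q_\ve*f$. When $n\ve$ is large, $K_\ve$ acts on $\T_n$ as a random walk with steps of length at most $2\ve$.

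Let $Q$ be an irreducible matrix on $\T_n$ with nonnegative off-diagonal entries. Consider the branching diffusion $\dd X_t=QX_t\,\dd t+2n^{d/2}\sqrt{X_t}\,\dd B_t$ with $X_0=\mu$, and $L=\int_0^\infty X_t\,\dd t$. On the event where it is finite, $L$ has the density
\begin{equation}\label{density}
p(L)=c_n\det(\mathcal L)\prod_xL(x)^{-1/2}\,\exp\Big(-\frac18\la b^2,1/L\ra\Big),\qquad b=\mu+QL,\quad\mathcal L=-Q+\frac bL.
\end{equation}
This is the Brownian case of the Kemperman formula of \cite{ChM}, which gives it for almost every $\mu$, and hence for every nonzero $\mu$ by continuity. See also \cite[formula (18)]{TLW}.

For $Q=\frac12\Delta_n-V$, the matrix $\mathcal L$ does not depend on $V$, and
$$\la Lf,\mathcal L(Lf)\ra=\frac{n^{2-d}}2\sum_{\mathrm{edges}\ xy}L(x)L(y)\big(f(x)-f(y)\big)^2+\la\mu L,f^2\ra=:\e_n(f).$$
We write $\G_n$ for the kernel of the inverse of this matrix. It is a function of $L$ and $\mu$.

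\begin{lemma}\label{conv}
Let $V\geq1$, let $\zeta\geq0$ be smooth with compact support, and let $Q=\frac12\Delta_n-V+t\zeta(K_\ve-1)$, where $t\geq0$ and $\ve$ depend on $n$, with $n\ve\to\infty$ and $t\ve\to0$. Then the law of $L$ converges to $\P^V_\mu$ in $C^\alpha_{\rm loc}$, for every $\alpha<1/2$.
\end{lemma}

\proof Both $Q$ and its adjoint differ from $\frac12\Delta_n-V$ by an operator of norm $O(t\ve)$ from $H^1$ to $\LL^2$. Hence, for large $n$, the process is subcritical, and $(-Q)^{-1}$ and its adjoint are uniformly bounded from $\LL^2$ to $H^2$. They converge to $G^V$. Since $H^2\subset C^{1/2}$, the rows $\Gamma_x$ of $(-Q)^{-1}$ satisfy $\|\Gamma_x\|_2\leq C$ and $\|\Gamma_x-\Gamma_y\|_2\leq C|x-y|^{1/2}$.

Now $L(x)-\la\Gamma_x,\mu\ra$ is the terminal value of a martingale with total quadratic variation $4\la\Gamma_x^2,L\ra$, and similarly for increments. By the Burkholder--Davis--Gundy inequalities and induction on $k$ along powers of $2$, we get $\sup_x\E[L(x)^k]\leq C_k$, and then $\E|L(x)-L(y)|^k\leq C_k|x-y|^{k/2}$. This gives tightness. The cumulants of $\la f,L\ra$ are $k!\la\mu,u_k\ra$, where $u_1=(-Q^*)^{-1}f$ and $u_k=2(-Q^*)^{-1}\sum_{j<k}u_ju_{k-j}$. The $u_k$ converge and grow at most geometrically, which identifies the limit. \endproof

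Fix a nonzero $\psi_0\geq0$ in $C_c(A)$, and set $\gamma_n=\la\psi_0,\G_n\psi_0\ra$. If $1/\kappa\leq L\leq\kappa$ on $\ov A$ and $\gamma_n\leq\kappa$, Poincar\'e's inequality gives, for each $\zeta\in C_c^\infty(A)$,
\begin{equation}\label{coercive}
\|\zeta f\|_{H^1}^2\leq C\big(\e_n(f)+\la\psi_0L,f\ra^2\big)\leq C'\e_n(f).
\end{equation}

\begin{lemma}\label{Green}
Let $L_n$ be positive functions on $\T_n$ that converge locally uniformly to a regular $L\in\Omega_A$. If $L\in\Omega_{A,\mu}$, then $\G_n\to\G$ in $\LL^2_{\rm loc}(A\times A)$. Otherwise $\gamma_n\to\infty$.
\end{lemma}

\proof For $\psi\in C_c(A)$, we have $\la\psi,\G_n\psi\ra=\sup_f\la\psi L_n,f\ra^2/\e_n(f)$. Using $f\in C_c^\infty(\{L>0\})$, we see that the lower limit is at least the analogous supremum for $L$. If $L\notin\Omega_{A,\mu}$ and $\psi=\psi_0$, this supremum is infinite, as shown by the functions $\vartheta_j$ restricted to the component of $A$.

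If $L\in\Omega_{A,\mu}$, take maximizers $f_n$ with $\e_n(f_n)=1$. They are bounded in $H^1_{\rm loc}$ of that component, and any weak limit $f$ has energy at most $1$. By truncating $f$ and multiplying by $\vartheta_j$, we approximate $f$ by test functions, in energy and in $\LL^2_{\rm loc}$. This gives the reverse inequality, so $\G_n\to\G$ weakly. By \eqref{coercive}, the localized Green operator of $\e_n$ is $(1-\Delta_n)^{-1/2}B_n(1-\Delta_n)^{-1/2}$ with $B_n$ uniformly bounded. Since $d<4$, such kernels are precompact in $\LL^2_{\rm loc}$. \endproof

\begin{lemma}\label{Ward}
We have $\Omega_A=\Omega_{A,\mu}$, $\P_\mu$ a.s. For $V\geq1$ and $\psi,\psi'\geq0$ in $C_c(A)$,
$$\E^V_\mu\big[\la\psi,\G_\mu\psi'\ra;\,\Omega_A\big]\leq\la\psi,G^V\psi'\ra.$$
\end{lemma}

\proof Take $Q=\frac12\Delta_n-V$. In terms of matrix entries, \eqref{density} gives
$$\partial_{Q_{xy}}\log p=L(y)\,\partial_{\mu(x)}\log p-(\mathcal L^{-1})_{yx}.$$
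If $\mu>0$ on $\T_n$, then $p$ decays exponentially at infinity and at the boundary of the orthant, so we may differentiate under the integral. We get $\E[\mathcal L^{-1}]_{yx}=\partial_{\mu(x)}\E[L(y)]=((-Q)^{-1})_{yx}$. For general $\mu$, Fatou's lemma gives an inequality. Now let $n\to\infty$, using Lemmas \ref{regular}--\ref{Green}, Skorokhod's representation and Fatou's lemma again. The first assertion follows from the tightness of $\gamma_n$. \endproof

\section{A Cameron--Martin formula}\label{sec:CM}

\begin{theorem}\label{CM}
Let $\nu\geq0$ belong to $C_c^\infty(A)$. On $\Omega_{A,\mu}$, the law of $L$ under $\P_{\mu+\nu}$ has the density
$$\rho_\nu=\exp\Big(U(\nu)-\frac18\int\frac{\nu^2}L\Big)\,{\det}_2\Big(1+\G\,\frac\nu L\Big)$$
with respect to its law under $\P_\mu$. Here $U(\nu)$ is a.s. finite and additive in $\nu$, and
$$U(\nu)-\int\frac{\nu(x)}{L(x)}\,(\G-\G^A)(x,x)\,\dd x\quad\hbox{is $\f_A$-measurable.}$$
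\end{theorem}

\proof We work on $\T_n$ with $Q=\frac12\Delta_n-1$. By \eqref{density}, replacing $\mu$ by $\mu+\nu$ multiplies the density by
\begin{equation}\label{rhon}
\rho_{n,\nu}=\exp\Big(\la U_n,\nu\ra-\frac18\la\nu^2,1/L\ra\Big){\det}_2\Big(1+\G_n\frac\nu L\Big),\qquad U_n(x)=\frac{\G_n(x,x)-b(x)/4}{L(x)}.
\end{equation}
The task is to find the limit of $\la U_n,\nu\ra$. Choose $\beta<\alpha<1/2$, both close to $1/2$, and $s\in(3/2,2)$ close to $3/2$. Let $\K_\kappa$ be the event where $L\geq1/\kappa$ on $\ov A$, $\|L\|_{C^\alpha(\ov A)}\leq\kappa$ and $\gamma_n\leq\kappa$. Constants may depend on $\kappa$. Let $\chi$ be a continuous function of $(\min_{\ov A}L,\|L\|_{C^\alpha(\ov A)},\gamma_n)$, with values in $[0,1]$, equal to $1$ on $\K_\kappa$ and to $0$ outside $\K_{2\kappa}$. Fix $\zeta\geq0$ in $C_c^\infty(A)$ with $\zeta=1$ on the support of $\nu$, and write $L_\ve=K_\ve L$.

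\smallskip\noindent{\it Step 1. Adding jumps.} Let $\phi\geq0$ be deterministic and supported in the support of $\zeta$. Let $p_t$ be the density \eqref{density} for $Q+t\phi(K_\ve-1)$. This change adds $t\phi(L_\ve-L)$ to $b$, and adds $t\mathcal B$ to $\mathcal L$, where $\mathcal B=\phi L_\ve/L-\phi K_\ve$. Computing $\tr(\mathcal L^{-1}\mathcal B)$, we find
$$\frac{p_t}{p_0}=\exp\Big(t\la\phi,R_\ve\ra-\frac{t^2}8\Big\la\phi^2,\frac{(L_\ve-L)^2}L\Big\ra\Big)\,{\det}_2(1+t\mathcal L^{-1}\mathcal B),$$
where
\begin{equation}\label{R}
R_\ve=L_\ve U_n+\tfrac14b-Y_\ve,\qquad Y_\ve(x)=(K_\ve\G_n)(x,x).
\end{equation}
The bilinear form $(f',f)\mapsto\la Lf',\mathcal B(Lf)\ra$ is an average, over $|z|\leq2\ve$, of the forms $\la a_zf',f-f(\cdot+z)\ra$, with $a_z=\phi\,L\,L(\cdot+z)$. By Plancherel's formula, the squared Hilbert--Schmidt norm of such a form on $H^1$ is at most
$$C\|a_z\|_2^2\,\sup_k\int_{\R^d}\frac{\min(1,|z|^2|\xi|^2)}{(1+|\xi|^2)(1+|\xi+k|^2)}\,\dd\xi\leq C\,|z|\,\|a_z\|_2^2$$
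(treat $|\xi+k|\leq1/|z|$ directly, and use Cauchy--Schwarz on the complement). By \eqref{coercive}, the Hilbert--Schmidt norm of $\mathcal L^{-1/2}\mathcal B\mathcal L^{-1/2}$ is thus at most $C\ve^{1/2}\|\phi\|_2$ on $\K_{2\kappa}$. Also $|L_\ve-L|\leq C\ve^\alpha$ on the support of $\zeta$. Hence there is $c>0$ such that, on $\K_{2\kappa}$,
\begin{equation}\label{LAN}
\Big|\log\frac{p_t}{p_0}-t\la\phi,R_\ve\ra\Big|\leq C\,(t\ve^\alpha\|\phi\|_2)^2\qquad\hbox{if }0\leq t\ve^\alpha\|\phi\|_2\leq c.
\end{equation}

\noindent{\it Step 2. The term $R_\ve$ is small.} Taking the largest allowed $t$ in \eqref{LAN}, and using $\int p_t\leq1$, we get
\begin{equation}\label{onesided}
\E[\la\phi,R_\ve\ra^+;\,\K_\kappa]\leq C\ve^\alpha\|\phi\|_2.
\end{equation}
We also need a two-sided bound for the single function $\phi=\zeta$. Let $t=\ve^{-\beta}$, and let $\ve\to0$ with $n\ve\to\infty$. By Lemmas \ref{regular}--\ref{Green}, the integrals $\int\chi\,p_{jt}$ have the same limit for $j=0,1,2$. By \eqref{LAN}, so do the quantities $\E[\chi\,e^{jt\la\zeta,R_\ve\ra}]$. Thus $\E[\chi\,(e^{t\la\zeta,R_\ve\ra}-1)^2]\to0$, and $\ve^{-\beta}\la\zeta,R_\ve\ra\to0$ in probability on $\K_\kappa$.

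Set $q^j=q_{2^{-j}}$ and $R^j(y)=\la\zeta\,q^j(y-\cdot),R_\ve\ra$ for $y\in\R^d$. By \eqref{onesided} and Cauchy--Schwarz in $y$, we have $\E[\int(R^j)^+\dd y;\K_\kappa]\leq C\ve^\alpha2^{jd/2}$. Moreover $\|R^j\|_1=2\int(R^j)^+-\la\zeta,R_\ve\ra$. Since $s>d/2$, it follows that
$$N_\ve:=\sum_{j\geq0}2^{-js}\|R^j\|_1\quad\hbox{satisfies}\quad\ve^{-\beta}N_\ve\to0\ \hbox{ in probability on }\K_\kappa.$$
For any $\phi\in C^s$ supported in $\{\zeta=1\}$, telescoping the sequence $\phi*q^j*q^j$ gives
\begin{equation}\label{dual}
|\la\phi,R_\ve\ra|\leq\Big|\int R^0\,(\phi*q^0)\Big|+\sum_{j\geq0}\Big|\int(R^{j+1}+R^j)\,\phi*(q^{j+1}-q^j)\Big|\leq C\,N_\ve\,\|\phi\|_{C^s}.
\end{equation}
This bound is pathwise, so $\phi$ may now depend on $L$.

\smallskip\noindent{\it Step 3. Dividing by $L$.} We would like to take $\phi=\nu/L_\ve$ in \eqref{R}, but for $d=3$ the $C^s$ norm of this function is too large. We divide in several stages instead. For a small $\delta>0$, set
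$$\ve_k=\delta^{m_k},\qquad(m_0,\ldots,m_8)=(1,3,7,14,25,40,56,63,63),$$
and, for $0\leq k\leq7$,
$$\phi_k=\frac\nu{L_{\ve_k}}\prod_{j<k}e_j,\qquad e_j=1-\frac{L_{\ve_{j+1}}}{L_{\ve_j}}.$$
As $e_7=0$, the sum $\sum_k\phi_kL_{\ve_{k+1}}$ telescopes to $\nu$. By \eqref{R},
\begin{equation}\label{W}
\la U_n,\nu\ra=W_{n,\delta}+\sum_{k=0}^7\la\phi_k,R_{\ve_{k+1}}\ra,\qquad W_{n,\delta}=\sum_{k=0}^7\la\phi_k,Y_{\ve_{k+1}}-\tfrac14b\ra.
\end{equation}
On $\K_\kappa$, near the support of $\nu$, we have $\|e_j\|_\infty\leq C\ve_j^\alpha$, $\|e_j\|_{C^s}\leq C\ve_{j+1}^{\alpha-s}$ and $\|1/L_{\ve_k}\|_{C^s}\leq C\ve_k^{\alpha-s}$. The product rule $\|fg\|_{C^s}\leq C(\|f\|_\infty\|g\|_{C^s}+\|f\|_{C^s}\|g\|_\infty)$ gives
$$\|\phi_k\|_{C^s}\leq C\,\ve_k^{\alpha-s}\prod_{j\leq k-2}\ve_j^\alpha.$$
By \eqref{dual}, with probability tending to one, the $k$-th error term in \eqref{W} is at most a constant times $\delta$ to the power $\beta m_{k+1}+(\alpha-s)m_k+\alpha\sum_{j\leq k-2}m_j$. When $\alpha=\beta=1/2$ and $s=3/2$, this exponent equals $1/2$ for $k\leq6$, and $27/2$ for $k=7$. It is therefore positive for our choice of parameters. We conclude that $\la U_n,\nu\ra-W_{n,\delta}\to0$ in probability on $\K_\kappa$, as $n\to\infty$ and then $\delta\to0$.

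\smallskip\noindent{\it Step 4. Passing to the limit.} For fixed $\delta$, Lemmas \ref{conv} and \ref{Green} show that $W_{n,\delta}$ converges in law, jointly with $L$, to
$$W_\delta=\sum_k\Big(\iint\phi_k(x)\,q_{\ve_{k+1}}(x-y)\,\G(x,y)\,\dd x\,\dd y-\tfrac14\la\phi_k,\mu-L\ra-\tfrac18\la\Delta\phi_k,L\ra\Big).$$
By Step 3, $W_\delta$ is Cauchy in probability on $\Omega_{A,\mu}$. Call its limit $U(\nu)$. Then $\la U_n,\nu\ra$ converges in law to $U(\nu)$, jointly with $L$, and $U$ is additive in $\nu$.

Replacing $\G$ by $\G^A$ in $W_\delta$ gives an $\f_A$-measurable variable. As $\delta\to0$, we have $\phi_0\to\nu/L$ and $\phi_k\to0$ for $k\geq1$, uniformly. Since $\G-\G^A$ is continuous, the difference made by this replacement tends to $\int(\nu/L)(x)(\G-\G^A)(x,x)\dd x$. This is the measurability assertion.

By Lemma \ref{Green}, the determinant in \eqref{rhon} also converges, so $\rho_{n,\nu}$ converges in law to $\rho_\nu$, jointly with $L$. For a nonnegative operator $T$, we have $e^{-\tr(T^2)/2}\leq{\det}_2(1+T)\leq1$. Hence $\rho_{n,\nu}^2\leq C\rho_{n,2\nu}$ on $\K_{2\kappa}$, and $\chi\rho_{n,\nu}$ is bounded in $\LL^2$. We may thus let $n\to\infty$ in the lattice identity $\E_{\mu+\nu}[\chi F(L)]=\E_\mu[\chi\rho_{n,\nu}F(L)]$, for bounded continuous $F$. On the left-hand side we use Lemmas \ref{regular}--\ref{Green} under $\P_{\mu+\nu}$. Letting $\kappa\to\infty$ completes the proof. \endproof

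We record two consequences. Applying \eqref{loop1} and \eqref{loop2} to both $\G$ and $\G^A$, we get
\begin{equation}\label{local}
\rho_\nu=\rho^A_\nu\,\exp\Big(\int_{\omega\not\subset A}\big(1-e^{-\la\omega,\nu/L\ra}\big)\,\dd\m_\mu\Big),
\end{equation}
where $\rho^A_\nu$ is positive and $\f_A$-measurable. The same formulas and the inequality $(1-e^{-x})(1-e^{-y})\leq xy$ give
\begin{equation}\label{second}
\rho_\nu\,\rho_{\nu'}\leq\rho_{\nu+\nu'}\exp\Big(\frac14\int\frac{\nu\nu'}L+\Big\la\frac\nu L,\G^2\,\frac{\nu'}L\Big\ra\Big).
\end{equation}

\section{A mixture of strongly killed processes}\label{sec:mix}

We return to the shell $A$, and choose concentric shells $S'\Subset S\Subset D\Subset A$, with $S'$ and $S$ closed and $D$ open. {\bf In this section we assume that $\mu>0$ on $D$.} For a large $\lambda$, let $h\geq0$ solve
$$-\tfrac12\Delta h+h+2h^2=\lambda\one_S\ \hbox{ in }D,\qquad h=0\ \hbox{ outside }D,$$
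and set $V=1+4h$. In the whole space, the left-hand side equals $\lambda\one_S-\sigma$, where $\sigma$ is a positive measure on $\partial D$. By the comparison principle, $h\leq\sqrt\lambda$, and $h\geq c\sqrt\lambda$ on any fixed compact subset of the interior of $S$. By the Keller--Osserman bound, $h$ is bounded near $\partial D$ uniformly in $\lambda$, and hence so is the mass of $\sigma$. Let $E$ be the event of Lemma \ref{surgery}(ii).

\begin{lemma}\label{mixture}
There is a law $\pi$ on finite measures $\nu$ on $\ov D$, with $\int\nu(\ov D)\,\pi(\dd\nu)\leq C\sqrt\lambda$, such that $\M=\int\pi(\dd\nu)\,\P^V_{\mu+\nu}$ satisfies, on $\sigma(L)$,
\begin{equation}\label{sandwich}
\P_\mu(\,\cdot\cap E)\leq\M\leq e^{\la\sigma,L\ra}\,\P_\mu.
\end{equation}
\end{lemma}

\proof Let $L^D$ be the local time of the particles whose ancestral line stays in $D$. Fix $f\geq0$, and let $u(x)=\N^V_x(1-e^{-\la f,L\ra})$. Set
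$$z_k(x)=\frac1{k!}\,\N^V_x\Big[\Big(\lambda\int_SL^D\Big)^ke^{-\la f,L\ra}\Big],\qquad z=\sum_{k\geq1}z_k.$$
Let $\Gamma$ be the Green operator in $D$ of Brownian motion killed at rate $V+4u$. Differentiating the log-Laplace equation gives $z_1=\Gamma(\lambda\one_S)$ and $z_k=2\Gamma\sum_{j<k}z_jz_{k-j}$. Thus $z$ is the minimal solution of $z=\Gamma(\lambda\one_S+2z^2)$. Expanding the recursion by the Feynman--Kac formula, we obtain
$$z(x)=\int\mathsf T_x(\dd\tau)\,e^{-\la\nu_\tau,u\ra}.$$
Here $\mathsf T_x$ is a measure on finite binary trees of Brownian paths in $D$ rooted at $x$. Edges have weight $\exp(-\int V)$, branch points have weight $2$, and leaves have weight $\lambda\one_S$. The measure $\nu_\tau$ is four times the occupation measure of $\tau$.

Let $y_\theta$ be the minimal solution when $u$ is replaced by a constant $\theta\geq0$. Then $y_\theta\leq h$, because $h$ is a supersolution. The difference $v=h-y_\theta$ solves $-\frac12\Delta v+v+2v^2=4\theta y_\theta$, so $v\leq4\theta\sqrt\lambda$. Hence $\mathsf T_x$ has mass $h(x)$, and $\int\nu_\tau(\ov D)\,\mathsf T_x(\dd\tau)\leq4\sqrt\lambda$.

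Let $\pi$ be the law of $\sum\nu_\tau$ over a Poisson process with intensity $\int\mu(\dd x)\mathsf T_x$. Then
$$\M\big[e^{-\la f,L\ra}\big]=e^{\la\mu,z-h-u\ra}=e^{-\la\mu,h\ra}\,\E^V_\mu\Big[e^{\lambda\int_SL^D}e^{-\la f,L\ra}\Big].$$
By \eqref{Gir}, $\M$ is therefore the law of $L$ under $\exp(\la\sigma,L\ra-\lambda\int_S(L-L^D))\,\P_\mu$. Since $L=L^D$ on $S$ when $E$ holds, \eqref{sandwich} follows. \endproof

The measures $\nu$ are singular, so Theorem \ref{CM} does not apply to them. We smooth them, setting $\nu^\delta=q_\delta*\nu$ and $\M_\delta=\int\pi(\dd\nu)\,\P^V_{\mu+\nu^\delta}$. From now on, $\chi$ is a continuous function of $(\min_{\ov A}L,\max_{\ov A}L)$, with values in $[0,1]$, that vanishes unless $1/\kappa\leq L\leq\kappa$ on $\ov A$.

\begin{lemma}\label{smooth}
Fix $\lambda$. As $\delta\to0$, $\M_\delta\to\M$ weakly for locally uniform convergence, and $\M_\delta[\chi F]\to\M[\chi F]$ for every bounded {\rm measurable} function $F$ of $L$.
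\end{lemma}

\proof Let $\pi_N$ be the restriction of $\pi$ to the event where the Poisson process has at most $N$ edges in total, each of duration at most $N$, and where $\nu(B(x,r))\leq Nr^{7/4}$ for all $x$ and $r$. By the H\"older bound for Brownian occupation measures, the mass of $\pi_N$ tends to $1$. So it is enough to prove the lemma with $\pi$ replaced by $\pi_N$.

For $\nu$ as above, $G^V\nu^\delta$ is bounded in $C^{1/2}$. The moment bounds in the proof of Lemma \ref{conv} then give tightness. Laplace transforms converge, so we have weak convergence.

For the second assertion, it suffices to show that the density of $\chi\M_\delta$ with respect to $\P_\mu$ is bounded in $\LL^2$, since $F$ can then be approximated by continuous functions. Note that $\Omega_{A,\mu}=\Omega_A$ here. By \eqref{Gir}, Theorem \ref{CM}, \eqref{second} and \eqref{Gbound}, the second moment of this density is at most
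$$C\iint\pi_N(\dd\nu)\,\pi_N(\dd\nu')\,e^{C\la\nu',\varphi\ra},\qquad\varphi=\nu*q_\delta*q_\delta*\big(\delta_0+|x|^{1-d}\one_{\{|x|\leq2r_2\}}\big).$$
The function $\varphi$ is a superposition of translates of $\nu$, so $\int_{B(x,r)}\varphi\leq Cr^{7/4}$ uniformly in $\delta$. For a Brownian motion $B$, this gives $\sup_x\E_x[\varphi(B_t)]\leq Ct^{(7/4-d)/2}$, which is integrable near $t=0$. By Khasminskii's lemma, every exponential moment of $\int_0^N\varphi(B_t)\dd t$ is bounded, uniformly in $\delta$, $\nu$ and the starting point. The weights in $\mathsf T_x$ are bounded, so $\pi_N$ is dominated by a finite measure under which each edge is a Brownian path. H\"older's inequality over the at most $N$ edges of $\nu'$ gives the required bound. \endproof

\section{The conditional law across a shell}\label{sec:proofs}

\proof[Proof of Theorem \ref{main}]
We first assume that $\mu>0$ on $D$. Let $\mathcal C$ be the set of loops that hit both $S'$ and $A^c$, and $\Theta'=\m_\mu(\mathcal C)$. Take measurable functions $F_0,F_1$ of $L|_I$ and $F'_0,F'_1$ of $L|_O$, with values in $[0,1]$. On $\Omega_A$, set
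$$e_{ij}=\E_\mu\big[F_iF'_j\,e^{\Theta'}\,\big|\,\f_A\big].$$
By Section \ref{sec:loops}, these variables are bounded on $\{\chi>0\}$. Our goal is to show that
\begin{equation}\label{goal}
\det e:=e_{00}e_{11}-e_{01}e_{10}=0\quad\hbox{a.s. on }\Omega_A.
\end{equation}

Let $\{|x|=r\}$ be the middle sphere of $S'$, and let $\Gamma_\eta=\{r-\eta<|x|<r+\eta\}\subset S'$. Define
$$\Q(\dd\nu,\dd L)=\pi(\dd\nu)\,\P^V_{\mu+\nu^\delta}(\dd L),\qquad\mathcal H=\sigma(\nu)\vee\f_{A\setminus\Gamma_\eta}.$$
We write $X\approx X'$ if $\Q|X-X'|\to0$ when we let $\delta\to0$, then $\lambda\to\infty$, and then $\eta\to0$.

The loops not contained in $A$ are of three kinds: those inside $S'$, those outside $S'$, and those in $\mathcal C$. Let $\Theta^{\rm in}$ and $\Theta^{\rm out}$ be the integrals of $1-e^{-\la\omega,\nu^\delta/L\ra}$ over the first two kinds, with respect to $\m_\mu$, and let $\Xi=\m_{\mu+\nu^\delta}(\mathcal C)$. By \eqref{Gir} and \eqref{local}, the density of $\P^V_{\mu+\nu^\delta}$ with respect to $\P_\mu$ on $\Omega_A$ is an $\f_A$-measurable factor times $\exp(\Theta^{\rm in}+\Theta^{\rm out}+\Theta'-\Xi)$. On $\{\chi>0\}$, this exponent lies between $0$ and a constant that does not depend on $\nu,\delta,\lambda$, by \eqref{loop3}. So, if $\tilde F_i=F_ie^{-\Theta^{\rm in}}$ and $\tilde F'_j=F'_je^{-\Theta^{\rm out}}$, we have
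\begin{equation}\label{Bayes}
\Q\big[\tilde F_i\tilde F'_j\,e^{\Xi}\,\big|\,\nu,\f_A\big]=Z\,e_{ij}\quad\hbox{on }\{\chi>0\},
\end{equation}
where the normalizing factor $Z$ does not depend on $i,j$ and satisfies $c\leq Z\leq1$.

\smallskip\noindent{\it Step 1. The two sides are nearly independent given $\nu$.} A tree whose local time is nonzero on both components of $\Gamma_\eta^c$ must cross a layer of width $\eta/2$ in which $V\geq c\sqrt\lambda$, and then travel a further distance $\eta/2$. By the first-moment formula for exit measures, and the bound $C\eta^{-2}$ for the second displacement, the $\N^V_x$-measure of such trees is at most $C\eta^{-2}\exp(-c\eta\lambda^{1/4})$ for every $x$. By Lemma \ref{mixture}, the $\Q$-probability that the forest contains one tends to $0$ as $\lambda\to\infty$, uniformly in $\delta$.

Once these trees are removed, the restrictions of $L$ to the two components come from disjoint parts of a Poisson process, so they are independent given $\nu$. Now $\tilde F_i$ depends only on $\nu$ and the inner restriction, and $\tilde F'_j$ only on $\nu$ and the outer one. Further conditioning on a function of each restriction preserves independence. Conditional expectations of bounded variables are stable in $\LL^1$ under small changes in total variation. Hence
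\begin{equation}\label{indep}
a_{00}a_{11}-a_{01}a_{10}\approx0,\qquad\hbox{where }a_{ij}=\Q[\tilde F_i\tilde F'_j\mid\mathcal H].
\end{equation}

\noindent{\it Step 2. The loops in $\mathcal C$ are killed.} Take $\psi,\psi'\geq0$ in $C_c(A)$, with $\psi>0$ on $S'$ and supported in the interior of $S$, and with $\psi'>0$ on $\partial D$ and supported outside $S$. Every loop in $\mathcal C$ has $\la\omega,\psi\ra\la\omega,\psi'\ra>0$. By \eqref{loop1}, \eqref{Gbound} and $\G_{\mu+\nu^\delta}\leq\G_\mu$, we have on $\{\chi>0\}$, for any $\tau>0$,
$$\Xi\leq\m_\mu\big(\mathcal C\cap\{\la\omega,\psi\ra\la\omega,\psi'\ra\leq\tau\}\big)+C\tau^{-1}\la\psi,\G_{\mu+\nu^\delta}\psi'\ra.$$
The first term is a bounded function of $L$ that tends to $0$ with $\tau$. By Lemma \ref{smooth} and \eqref{sandwich}, its contribution to $\Q[\chi\Xi]$ is small with $\tau$, uniformly in $\lambda$, once $\delta\to0$. By Lemma \ref{Ward}, the contribution of the second term is at most $C\tau^{-1}\la\psi,G^V\psi'\ra\leq C\tau^{-1}\lambda^{-1/2}$. Since $\Xi$ is bounded on $\{\chi>0\}$, we get $\chi e^\Xi\approx\chi$.

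\smallskip\noindent{\it Step 3. Closing the gap.} Define $\chi^\eta$ like $\chi$, with $\ov A$ replaced by $\ov A\setminus\Gamma_\eta$. The weak convergence in Lemma \ref{smooth} and \eqref{sandwich} give $\chi^\eta\approx\chi$. By continuity of $L$, the $\sigma$-fields $\f_{A\setminus\Gamma_\eta}$ increase to $\f_A$ as $\eta\to0$. So there are uniformly bounded $\f_{A\setminus\Gamma_\eta}$-measurable variables $e^\eta_{ij}$ with $\E_\mu[\chi|e_{ij}-e^\eta_{ij}|]\to0$. By Lemma \ref{smooth} and \eqref{sandwich} again, $\chi e_{ij}\approx\chi e^\eta_{ij}$. Using Step 2 and \eqref{Bayes}, we obtain
$$\chi^\eta a_{ij}\approx\Q[\chi\tilde F_i\tilde F'_je^\Xi\mid\mathcal H]=\Q[\chi Ze_{ij}\mid\mathcal H]\approx e^\eta_{ij}\,\Q[\chi Z\mid\mathcal H].$$
Moreover, $\Q[\chi Z\mid\mathcal H]\geq c\,\Q[\chi\mid\mathcal H]\approx c\chi$. Then \eqref{indep} yields $\chi^2\det e\approx0$. On the other hand, for every $\lambda$,
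$$\lim_{\delta\to0}\Q\big[\chi^2|\det e|\big]=\M\big[\chi^2|\det e|\big]\geq\E_\mu\big[\one_E\,\chi^2|\det e|\big].$$
The right-hand side does not depend on $\lambda$ or $\eta$, so it is zero. As $\chi$ is arbitrary, \eqref{goal} follows from Lemma \ref{surgery}(ii).

\smallskip\noindent{\it Step 4. Conclusion.} By \eqref{goal}, the measure $e^{\Theta'}\P_\mu(\cdot\mid\f_A)$ is a product measure in $(L|_I,L|_O)$. The loops of $\mathcal C$ that are not counted in $\Theta_\mu$ avoid $O$ or avoid $I$. So $\Theta'-\Theta_\mu$ is the sum of a function of $L|_{O^c}$ and a function of $L|_{I^c}$. This proves the theorem when $\mu>0$ on $D$.

In general, take $\nu\geq0$ in $C_c^\infty(A)$, positive on $D$. By Theorem \ref{CM} and Lemma \ref{Ward}, we have $\P_\mu=\one_{\Omega_{A,\mu}}\,\rho_\nu^{-1}\,\P_{\mu+\nu}$ on $\Omega_A$. By \eqref{local}, $\log\rho_\nu$ is the sum of $\Theta_\mu-\Theta_{\mu+\nu}$, a function of $L|_{O^c}$ and a function of $L|_{I^c}$. The theorem for $\mu$ therefore follows from the theorem for $\mu+\nu$. \endproof

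For Theorem \ref{memory}, we need to know that $L$ can take many shapes.

\begin{lemma}\label{support}
{\rm(i)} For all $R,\eta>0$, there is a constant $a>0$ such that $\P_\mu(|L/a-1|<\eta\hbox{ on }\ov B(0,R))>0$.

\noindent{\rm(ii)} Let $B$ be a bounded open set and let $\gamma\geq0$ belong to $C_c(B)$. Suppose that a property holds for $\ell_1+\cdots+\ell_k$, for every $k$ and almost all local times $\ell_i$ supported in $B$, each taken under $\int_B\dd x\,\N_x$. Then it holds for a uniformly bounded sequence of functions that converges in measure to $\gamma$.
\end{lemma}

\proof (i) Take a ball $A'$, much larger than $B(0,R)$, that contains the support of $\mu$. Take $\nu\in C_c^\infty(A')$ with $0\leq\nu\leq1$ and $\nu=1$ at distance greater than $1$ from $\partial A'$. Then $G\nu>0$, and $G\nu$ is close to $1$ on $\ov B(0,R)$. By the law of large numbers, under $\P_{\mu+a\nu}$ we have $L/a\to G\nu$ uniformly on $\ov{A'}$, in probability, as $a\to\infty$. Now apply Theorem \ref{CM} in $A'$.

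(ii) Condition $\N_0$ on a set of finite positive measure on which $\ell$ has uniformly bounded values and support. The law of $r^{4-d}\ell(\cdot/r)$ is still absolutely continuous with respect to $\N_0$, by scaling. Sum independent copies of this function, centered at the points of a Poisson process with intensity $c\,r^{-4}\gamma(x)\dd x$. For the right value of $c$, the sum converges to $\gamma$ in $\LL^2$ as $r\to0$. It stays bounded with high probability, because every ball of radius $r$ then contains at most $Cr^{d-4}$ points. \endproof

\proof[Proof of Theorem \ref{memory}]
Write $\Sigma=\partial J$, and let $J'$ be the other side of the shell. Define $\Lambda_J$ like $\Lambda_{J^c}$, using the part of $\e_\mu$ in $J$, including the killing term. Define $\Lambda_0$ like $\Lambda_{J^c}$, with the additional constraint $f=0$ on $J'$. Then $\Lambda_0$ depends only on $L|_A$.

Given $\varphi$ on $\Sigma$, let $f$ be its extension that is $\e_\mu$-harmonic off $\Sigma$. Let $f'$ be equal to $f$ on $J'$ and $\e_\mu$-harmonic off $J'$. Then $f-f'$ vanishes on $J'$ and has the same flux through $\Sigma$ as $f$. Its trace on $\Sigma$ is $(1-\mathsf H)\varphi$, where $\mathsf H$ is the kernel in \eqref{loop3} for $F_1=J$ and $F_2=J'$. Thus $(\Lambda_J+\Lambda_0)(1-\mathsf H)=\Lambda_J+\Lambda_{J^c}$, and Theorem \ref{main} gives
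\begin{equation}\label{Pi}
\Pi(\dd\ell)\ \propto\ \det\Big((\Lambda_J(\ell)+\Lambda_0)^{-1}\big(\Lambda_J(\ell)+\Lambda_{J^c}\big)\Big)\,\pi_J(\dd\ell).
\end{equation}

We note that $\Lambda_0-\Lambda_{J^c}$ is trace class on $\LL^2(\Sigma)$. Indeed, let $f_0$ be the harmonic function in $A$ equal to $\varphi$ on $\Sigma$ and to $0$ on $\partial J'$. Let $\mathsf P\varphi$ be the restriction of $f_0$ to the half of $A$ adjacent to $J'$. Caccioppoli's inequality gives $0\leq\Lambda_0-\Lambda_{J^c}\leq C\,\mathsf P^*\mathsf P$. Since $L$ is H\"older continuous, the boundary estimates of \cite[Section 8.11]{GT} show that $\mathsf P$ has a bounded kernel.

\smallskip\noindent(i) The ``if'' part follows from \eqref{Pi}. Conversely, consider two realizations that agree on $A$ and give the same $\Pi$, with operators $\Lambda$ and $\Lambda'$. The symmetric operator $T=\Lambda-\Lambda'$ is trace class, and it vanishes on constants by Lemma \ref{regular}. By \eqref{Pi},
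$$\Phi(\ell):=\det\big(1+(\Lambda_J(\ell)+\Lambda')^{-1}T\big)$$
is equal to a constant $c$ for $\Pi$-almost every $\ell$. The law $\Pi$ is equivalent to the conditional law of $L|_J$ given $\f_A$. Adding a local time supported in the interior of $J$ does not change $L|_A$. So, outside a null set of values of $L|_A$, Lemma \ref{surgery}(i) provides an $\ell$ such that $\Phi(\ell+\ell_1+\cdots+\ell_k)=c$, for every $k$ and almost all $\ell_i$ rooted in $\{\ell>0\}$ and supported in the interior of $J$.

Let $B\subset J$ be an open shell adjacent to $\Sigma$, on whose closure $\ell>0$ and $\mu=0$. If conductivities on $B$ converge in measure, and stay bounded above and below, then $(\Lambda_J+\Lambda')^{-1}$ converges strongly, and hence $\Phi$ converges. By Lemma \ref{support}(ii), we therefore still have $\Phi=c$ when $\ell^2$ is replaced on $B$ by any larger bounded measurable conductivity.

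Let $\mathcal D$ be a smooth domain in $\Sigma$ such that $\mathcal D$ and its complement are connected. Let $W$ be the set of points of $B$ whose radial projection on $\Sigma$ is within distance $w$ of $\partial\mathcal D$. We keep the conductivity $\ell^2$ on the wall $W$, and we take $w^{-2}$ on the two sectors that form $B\setminus W$. Then $\Phi=\det(1+\Gamma_wT)$, where $\Gamma_w$ is the compression of $(\Lambda_J+\Lambda')^{-1}$ to functions of mean zero. For such a function $\varrho$, the quantity $\la\varrho,\Gamma_w\varrho\ra$ is the supremum of $(\int_\Sigma\varrho f)^2$ divided by the energy of $f$.

A function $f$ with energy at most $1/w$ satisfies
$$\int_{B\setminus W}|\nabla f|^2\leq Cw,\qquad w\int_W|\nabla f|^2\leq C.$$
Use the trace and Poincar\'e inequalities in each sector, and integrate across the wall. This shows that the traces of such functions, modulo constants, are bounded in $\LL^2(\Sigma)$, and that their weak limits as $w\to0$ are multiples of $\one_{\mathcal D}$. Conversely, a function equal to $1$ on one sector and to $0$ on the other can be built with energy $O(1/w)$.

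It follows that $\|\Gamma_w\|\leq Cw$. Moreover, along a subsequence, $w^{-1}\Gamma_w$ converges weakly to $a\,\varrho\otimes\varrho$, where $a>0$ and $\varrho$ is $\one_{\mathcal D}$ minus its mean. Consequently,
$$c=\det(1+\Gamma_wT)=1+w\,\big(a\la\one_{\mathcal D},T\one_{\mathcal D}\ra+o(1)\big),$$
which forces $\la\one_{\mathcal D},T\one_{\mathcal D}\ra=0$. We now polarize, using three consecutive arcs if $d=2$, and two caps joined by a thin corridor if $d=3$. We obtain $\la\one_{\mathcal D},T\one_{\mathcal D'}\ra=0$ for disjoint arcs or caps as well. Hence $T=0$.

\smallskip\noindent(ii) Suppose that conditional independence holds on $\Omega_A$. Then $\Pi$ is a function of $L|_A$ on this event, and by (i) so is $\Lambda_{J^c}$. Fix a concentric shell $B$ whose closure lies in the interior of $J'$. Arguing as above with Lemmas \ref{surgery}(i) and \ref{support}(ii), we see that $\Lambda_{J^c}$ is a.s. unchanged when the conductivity is doubled on $B$, provided that $L>0$ on $\ov A\cup\ov B$.

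Now work on the event of Lemma \ref{support}(i), with $R$ large and $\eta$ small, and take $\varphi(x)=x_1$. Compare with the Dirichlet and Neumann problems in $B(0,R)$. Before and after doubling, $a^{-2}\Lambda_{J^c}(\varphi)$ is close to its value for the conductivities $1$ and $1+\one_B$ respectively. These two values differ, because the harmonic extension of $x_1$ is not constant on $B$. This is a contradiction.

\smallskip\noindent(iii) Astala and P\"aiv\"arinta \cite{AP} proved that a measurable conductivity in a planar disk, bounded away from $0$ and $\infty$, is determined by its Dirichlet-to-Neumann operator. The result follows from this theorem and (i). \endproof

\begin{thebibliography}{99}\small
\bibitem{AP} K. Astala, L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane. {\it Ann. of Math.} 163 (2006).
\bibitem{BMC} M. Bousquet-M\'elou, G. Chapuy, The vertical profile of embedded trees. {\it Electron. J. Combin.} 19 (2012).
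\bibitem{CM} G. Chapuy, J.-F. Marckert, Note on the density of ISE and a related diffusion. arXiv:2210.10159.
\bibitem{ChM} L. Chaumont, M. Marolleau, Fluctuation theory for spectrally positive additive L\'evy fields. {\it Electron. J. Probab.} 25 (2020). arXiv:1912.10474.
\bibitem{DN} C. Donati-Martin, D. Nualart, Markov property for elliptic stochastic partial differential equations. {\it Stochastics Stochastics Rep.} 46 (1994).
\bibitem{Dub} J. Dub\'edat, SLE and the free field: partition functions and couplings. {\it J. Amer. Math. Soc.} 22 (2009).
\bibitem{EO} S. N. Evans, N. O'Connell, Weighted occupation time for branching particle systems and a representation for the supercritical superprocess. {\it Canad. Math. Bull.} 37 (1994).
\bibitem{FR} P. J. Fitzsimmons, J. Rosen, Markovian loop soups: permanental processes and isomorphism theorems. {\it Electron. J. Probab.} 19 (2014).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
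\bibitem{Zurich} J.-F. Le Gall, {\it Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, 1999.
\bibitem{Mar} J.-F. Le Gall, The Markov property of local times of Brownian motion indexed by the Brownian tree. {\it Ann. Probab.} 52 (2024).
\bibitem{LP} J.-F. Le Gall, E. Perkins, A stochastic differential equation for local times of super-Brownian motion. arXiv preprint, 2023.
\bibitem{LJ} Y. Le Jan, {\it Markov Paths, Loops and Fields}. Lecture Notes in Math. 2026, Springer, 2011.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients. {\it Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{MD} A. Metz-Donnadieu, Markov properties for the vertical edge profile in random labelled trees. arXiv:2511.21478.
\bibitem{NP} D. Nualart, E. Pardoux, Second order stochastic differential equations with Dirichlet boundary conditions. {\it Stochastic Process. Appl.} 39 (1991).
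\bibitem{Per} E. Perkins, Dawson--Watanabe superprocesses and measure-valued diffusions. Lecture Notes in Math. 1781, Springer, 2002.
\bibitem{Ram} R. Ramer, On nonlinear transformations of Gaussian measures. {\it J. Funct. Anal.} 15 (1974).
\bibitem{STZ} C. Sabot, P. Tarr\`es, X. Zeng, The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs. {\it Ann. Probab.} 45 (2017).
\bibitem{SV} T. S. Salisbury, J. Verzani, On the conditioned exit measures of super Brownian motion. {\it Probab. Theory Related Fields} 115 (1999).
\bibitem{Sug} S. Sugitani, Some properties for the measure-valued branching diffusion processes. {\it J. Math. Soc. Japan} 41 (1989).
\bibitem{TLW} T. Thiery, P. Le Doussal, K. J. Wiese, Spatial shape of avalanches in the Brownian force model. arXiv:1504.05342.
\end{thebibliography}

\end{document}
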